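\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\br}{\mathbf{r}}

\title[Roots of generalised Hermite polynomials]{A short proof of the bulk asymptotics of the roots of generalised Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Masoero and Roffelsen proved that, for large $m$ and $n$, the bulk roots of the generalised Hermite polynomial $H_{m,n}$ lie on a deformed rectangular grid described by elliptic integrals. We give a short proof of their theorem, with the same error bound, by passing from each root to its neighbours along the differential equation of $H_{m,n}'/H_{m,n}$. Legendre's relation shows that each step is a translation to first order, and a reflection symmetry removes the second order. No WKB or Riemann--Hilbert analysis is needed.
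\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H_k$ be the $k$-th Hermite polynomial. For positive integers $m,n$, the generalised Hermite polynomial is, up to a constant factor, the Wronskian
\[
H_{m,n}(z)=\det\big(H_{m+j}^{(l)}(z)\big)_{l,j=0}^{n-1}.
\]
It has degree $mn$ and satisfies $H_{m,n}(-z)=(-1)^{mn}H_{m,n}(z)$. This paper concerns the position of its roots when $m$ and $n$ both grow.

These polynomials are tau functions of the fourth Painlev\'e equation. We use this through two classical identities for $h=H_{m,n}'/H_{m,n}$. The first is the sigma form
\begin{equation}\label{eq:sigma}
(h'')^2=4(zh'-h)^2-4h'(h'+2m)(h'-2n),
\end{equation}
see \cite{okamoto,FW}, or \cite[Section 3.3]{CJ} with seed $H_{m+n-1}$. The second is the pair of Toda relations, see \cite{NY} or \cite[Section 1]{BM},
\begin{equation}\label{eq:toda}
h'+2m\;\propto\;\frac{H_{m+1,n}H_{m-1,n}}{H_{m,n}^2},\qquad
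h'-2n\;\propto\;\frac{H_{m,n+1}H_{m,n-1}}{H_{m,n}^2},
\end{equation}
where $\propto$ means equality up to a non-zero constant. A pole of $h$ with residue $k$ gives $k^2=k^3$ in \eqref{eq:sigma}. Hence all roots are simple, and near a root $a$ we have
\begin{equation}\label{eq:laurent}
h(z)=\frac1{z-a}+c(a)+O(z-a),\qquad c(a)=\frac{H_{m,n}''(a)}{2H_{m,n}'(a)}.
\end{equation}

Masoero and Roffelsen \cite{MR18} characterised the roots by means of the oscillator
\begin{equation}\label{eq:osc}
\psi''=\Big(\la^2+2a\la+a^2-(2m+n)-\frac b\la+\frac{n^2-1}{4\la^2}\Big)\psi .
\end{equation}
One says that $(a,b)$ solves the \emph{inverse monodromy problem} if the monodromy of \eqref{eq:osc} about $\la=0$ is scalar, and some non-zero solution tends to $0$ both as $\la\to0^+$ and as $\la\to+\infty$. We state their result with the value of $b$ made explicit.

\begin{thm}\label{thm:imp}
The pair $(a,b)$ solves the inverse monodromy problem if and only if $H_{m,n}(a)=0$ and $b=na-c(a)$.
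\end{thm}

In \cite{MR} the same authors solved this problem asymptotically, and so located the roots in the bulk with an error $O(E^{-3/2})$, where $E=2m+n$. Their proof combines a detailed study of degenerating Stokes complexes, the complex WKB method and a two-dimensional Rouch\'e theorem. We obtain the same result from \eqref{eq:sigma} in three steps.
\begin{enumerate}
\item Near a root, \eqref{eq:sigma} is a regular perturbation of the Weierstrass equation, with parameter $\e=1/E$. So the rescaled pair $(a,c(a))$ at a neighbouring root is given by a map $T_\e$ that is holomorphic in $\e$.
\item When two elliptic integrals are used as coordinates, $T_\e$ is a translation to first order in $\e$. Moreover $T_{-\e}=T_\e^{-1}$, so there is no term of order $\e^2$.
\item Parity provides a root next to the origin. Every bulk root is at most $E$ steps away from it, and each step costs an error $O(\e^3)$.
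\end{enumerate}
The oscillator takes no part in this argument. Theorem \ref{thm:imp} serves only to restate the outcome in the language of \cite{MR}.

Section \ref{sec:results} contains the statements. In Section \ref{sec:region} we construct the grid. Section \ref{sec:step} studies the map $T_\e$, and Section \ref{sec:bulk} concludes the proof. For completeness, Theorem \ref{thm:imp} is proved in the appendix.

\subsection*{Note on the Literature}
The grid was found numerically by Clarkson \cite{clarkson}. The regime of bounded $n$ is treated in \cite{MR18}, and the exterior of the elliptic region in \cite{buckingham}. Besides \cite{MR}, the only rigorous treatment of the interior known to us is that of Buckingham and Miller \cite{BM}, who approximate the rational Painlev\'e IV functions by steepest descent for a Riemann--Hilbert problem.

Treating a Painlev\'e equation as a perturbed elliptic equation goes back to Boutroux \cite{boutroux}; see also \cite{JK}, and \cite{DJ} for regular coordinates at poles. The closest precedent for our method is the work of Costin, Costin and Huang \cite{CCH}, who iterate a Poincar\'e map for Painlev\'e I and control it by asymptotically conserved elliptic integrals. That a map with $T_{-\e}=T_\e^{-1}$ has even order of accuracy is a standard fact about symmetric integrators \cite[Section II.3]{HLW}. Our contribution is to apply it to the map between roots, where it yields the error bound with no second-order computation.

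The gluing in Section \ref{sec:region} is a classical technique \cite{strebel}. It was applied to Boutroux curves in \cite{BMo,bertola}, and a face-by-face comparison is used for injectivity in \cite{MR}. The appendix borrows the idea of degenerate orthogonality from \cite{BCG}; see \cite{GR} for a recent related study.

\section{Results}\label{sec:results}
Following \cite{MR}, we set
\[
E=2m+n,\qquad \nu=\frac nE,\qquad \alpha=E^{-\frac12}a,\qquad \beta=E^{-\frac32}b,
\]
and introduce the potential
\[
V(\la;\alpha,\beta)=\la^2+2\alpha\la+\alpha^2-1-\frac\beta\la+\frac{\nu^2}{4\la^2}.
\]
We let $E\to\infty$ with $\nu\in(0,1)$ fixed. The estimates are in fact locally uniform in $\nu$, see Remark \ref{rem:uniform}.

\subsection{The Elliptic Region}
A \emph{Stokes line} is a maximal curve, issuing from a zero of $V$, along which $\sqrt V\,d\la$ is imaginary. The zeros and the Stokes lines form the \emph{Stokes complex}. Write $\infty_k=e^{(2k-1)\pi i/4}\infty$.

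\begin{defi}\label{def:R}
The set $R$ consists of the $(\alpha,\beta)\in\C^2$ for which $V$ has four simple zeros $\la_1,\dots,\la_4$ and the following Stokes lines (Figure \ref{fig:stokes}):
\begin{itemize}
\item a line $e_{12}$ from $\la_1$ to $\la_2$, and a line $e_{34}$ from $\la_3$ to $\la_4$;
\item an upper line $e_+$ and a lower line $e_-$ from $\la_2$ to $\la_3$, which together enclose $0$;
\item four infinite lines, from $\la_4$ to $\infty_1,\infty_4$ and from $\la_1$ to $\infty_2,\infty_3$.
\end{itemize}
The \emph{elliptic region} $K_a$ is the projection of $K=\overline R$ to the $\alpha$-plane.
\end{defi}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[thick] (0,0) circle (1);
\draw[thick] (-3,0)--(-1,0) (1,0)--(3,0);
\draw[thick] (3,0)--(4.2,1.2) node[right]{$\infty_1$};
\draw[thick] (-3,0)--(-4.2,1.2) node[left]{$\infty_2$};
\draw[thick] (-3,0)--(-4.2,-1.2) node[left]{$\infty_3$};
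\draw[thick] (3,0)--(4.2,-1.2) node[right]{$\infty_4$};
\foreach \x in {-3,-1,0,1,3} \fill (\x,0) circle (2pt);
\node[left] at (-3.1,0) {$\la_1$};
\node[below left] at (-0.9,0) {$\la_2$};
\node[below right] at (0.9,0) {$\la_3$};
\node[right] at (3.1,0) {$\la_4$};
\node[above] at (0,0) {$0$};
\node[above] at (-2,0) {$e_{12}$};
\node[above] at (2,0) {$e_{34}$};
\node[above] at (0,1) {$e_+$};
\node[below] at (0,-1) {$e_-$};
\end{tikzpicture}
\caption{The Stokes complex of a point of $R$.}\label{fig:stokes}
\end{figure}

Let $\ell_{12},\ell_{34},\ell_\pm$ be the lengths of the finite lines in the metric $|V|^{1/2}|d\la|$, and define
\[
\cS=\big(\tfrac12\pi(1-\nu)-2\ell_{34},\;2\ell_+-\pi\nu\big):R\to\R^2 .
\]
On the elliptic curve $y^2=\la^2V$, the lines $e_{34}$ and $e_+$ lift to closed curves $\gamma_1$ and $\gamma_2$. These cross once, so they form a basis of cycles. With suitable orientations and $\omega=y\,d\la/\la$,
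\begin{equation}\label{eq:S}
\cS_1=\tfrac12\pi(1-\nu)-i\oint_{\gamma_1}\omega,\qquad
\cS_2=-\pi\nu-i\oint_{\gamma_2}\omega .
\end{equation}
This is the mapping $\cS$ of \cite{MR}. The second cycle used there differs from ours by a loop about a pole of $\omega$, which accounts for the constant $\pi\nu$. Let
\[
Q=\big[-\tfrac12\pi(1-\nu),\tfrac12\pi(1-\nu)\big]\times[-\pi\nu,\pi\nu].
\]

\begin{thm}\label{thm:S}
The mapping $\cS$ is a bijection of $R$ onto the interior $Q^\circ$ of $Q$. Its inverse $\Phi$ is real analytic, and $\Phi(0)=(0,0)$.
\end{thm}

In \cite{MR}, $\cS$ is also extended to $K$, and the boundary of $K_a$ is computed. We neither use nor reprove these facts. Since $\Phi$ is continuous, a continuous extension of $\cS$ must send $K\setminus R$ to $\partial Q$. The objects in the next definition are therefore those of \cite{MR}.

\subsection{Bulk Asymptotics}
\begin{defi}
Let $I_m=\{-m+1,-m+3,\dots,m-1\}$. For $(j,k)\in I_m\times I_n$ put
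\[
(\alpha_{j,k},\beta_{j,k})=\Phi\Big(\frac{\pi j}E,\frac{\pi k}E\Big).
\]
For $\sigma\in(0,1)$ let $I_m^\sigma=\{j\in I_m:|j|\le\sigma(m-1)\}$, and let $Q^\sigma\subset\sigma Q$ be the rectangle
\[
|x_1|\le\frac\pi E\lfloor\sigma(m-1)\rfloor,\qquad |x_2|\le\frac\pi E\lfloor\sigma(n-1)\rfloor .
\]
Put $K^\sigma=\Phi(Q^\sigma)$, and let $K^\sigma_a$ be its projection to the $\alpha$-plane.
\end{defi}

\begin{thm}\label{thm:beta}
For every $\sigma\in(0,1)$ there is $C_\sigma>0$ such that, for all large $E$:
\begin{enumerate}
\item for $(j,k)\in I_m^\sigma\times I_n^\sigma$, the ball of radius $C_\sigma E^{-2}$ about $(\alpha_{j,k},\beta_{j,k})$ contains exactly one rescaled solution $(\alpha,\beta)$ of the inverse monodromy problem;
\item the $C_\sigma E^{-2}$-neighbourhood of $K^\sigma$ contains exactly $|I_m^\sigma|\,|I_n^\sigma|$ rescaled solutions.
\end{enumerate}
\end{thm}

The main theorem is the corresponding statement about the roots.

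\begin{thm}\label{thm:main}
For every $\sigma\in(0,1)$ there is $C_\sigma>0$ such that, for all large $E$ and all $(j,k)\in I_m^\sigma\times I_n^\sigma$, the disc of radius $C_\sigma E^{-3/2}$ about $E^{1/2}\alpha_{j,k}$ contains exactly one root of $H_{m,n}$. These roots are distinct, and no other root lies within $C_\sigma E^{-3/2}$ of $E^{1/2}K_a^\sigma$.
\end{thm}

In particular, every point of $K_a$ is a limit of rescaled roots, and all but $o(mn)$ of the rescaled roots lie in $K_a$.

\begin{rem}
These are Theorems 3 and 4 of \cite{MR}, where Theorem 4 asserts the existence of a root in each disc. The count in Theorem \ref{thm:beta}(2) is printed there as $\lfloor\sigma m\rfloor\lfloor\sigma n\rfloor$, although the proof counts the points of $I_m^\sigma\times I_n^\sigma$. The two numbers can differ: for $\sigma=\frac12$ and $m=4r+2$ one has $|I_m^\sigma|=2r$.
\end{rem}

\section{The Elliptic Region}\label{sec:region}

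\subsection{Gluing}
We use the uniformisation theorem and two other textbook facts.
\begin{itemize}
\item The integral $\int\sqrt V\,d\la$ maps a face of the Stokes complex lying between two consecutive directions $\infty_k$ conformally onto a half-plane. It maps the punctured face containing $0$ onto a half-infinite cylinder \cite[Chapter III]{strebel}.
\item Quasiconformal self-maps of the sphere which fix $0,1,\infty$, and whose dilatations tend to $1$, converge uniformly to the identity \cite[Chapter II]{LV}.
\end{itemize}

\begin{pro}\label{pro:glue}
The mapping $\cS:R\to Q^\circ$ is a bijection. The point $\Phi(x)=\cS^{-1}(x)$ and its finite Stokes lines depend continuously on $(x,\nu)$. Moreover,
\begin{equation}\label{eq:sym}
\Phi(-x)=-\Phi(x),\qquad \Phi(x_1,-x_2)=\overline{\Phi(x_1,x_2)} .
\end{equation}
\end{pro}

\begin{proof}
The residues of $\sqrt V\,d\la$ are $\pm\nu/2$ at $0$ and $\pm1/2$ at $\infty$. Integrating along the inside and along the outside of the union of the finite lines, we get on $R$
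\begin{equation}\label{eq:lengths}
\ell_++\ell_-=\pi\nu,\qquad 2\ell_{12}+2\ell_{34}+\ell_++\ell_-=\pi .
\end{equation}
Thus $\cS=(\ell_{12}-\ell_{34},\ell_+-\ell_-)$, and the points of $Q^\circ$ correspond bijectively to the positive solutions $\ell$ of \eqref{eq:lengths}. We show that each such $\ell$ comes from exactly one point of $R$.

\emph{Existence.} Glue four half-planes and a half-cylinder along the graph of Figure \ref{fig:stokes}, with lengths $\ell$. The result is a Riemann surface $X_\ell$, homeomorphic to $\C^*$. It carries a quadratic differential $q$, the square of the differential of the flat coordinate, with four simple zeros. The cylinder is a punctured neighbourhood of a double pole of $q$ with coefficient $\nu^2/4$.

To identify the other end, mark a point on each infinite line. Its distance from the zero is $\frac12(\ell_{12}+\ell_{34}+\ell_-)$ on the two upper lines and $\frac12(\ell_{12}+\ell_{34}+\ell_+)$ on the two lower lines. By \eqref{eq:lengths}, the boundary segments between consecutive marks have lengths $\pi,\frac\pi2,\pi,\frac\pi2$. Remove the cylinder, and remove from each half-plane the closed rectangle of depth $1$ over its segment. The remaining surface $Y$ depends neither on $\ell$ nor on $\nu$.

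The same procedure applies to $(\la^2-1)d\la^2$, whose Stokes complex is the degenerate case $\ell_\pm=0$, $\ell_{12}+\ell_{34}=\frac\pi2$. So $Y$ is a punctured neighbourhood of $\infty$ for this model differential.

Adding two points therefore turns $X_\ell$ into a Riemann sphere. Choose the coordinate $\la$ that vanishes at the double pole and is asymptotic to the model coordinate at $\infty$. Then $q/d\la^2$ is a Laurent polynomial with extreme terms $\la^2$ and $\nu^2/(4\la^2)$, which we write as
\[
\la^2+2\alpha\la+\alpha^2-\theta-\frac\beta\la+\frac{\nu^2}{4\la^2}.
\]
Its square root $\la+\alpha-\theta/(2\la)+\cdots$ has the same residue at $\infty$ as $\sqrt{\la^2-1}$, so $\theta=1$. Hence $(\alpha,\beta)$ is a point of $R$ with lengths $\ell$.

\emph{Uniqueness.} Any point of $R$ with lengths $\ell$ gives a differential isomorphic to $(X_\ell,q)$, face by face. Two such points are thus related by a map $\la\mapsto c\la$ with $c^4=1$. This map preserves each $\infty_k$, so $c=1$. Applying uniqueness to the reflections $\la\mapsto-\la$ and $\la\mapsto\bar\la$ gives \eqref{eq:sym}.

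\emph{Continuity.} Let $\ell'\to\ell$. On each face use the flat coordinates $(s,d)$, where $s$ runs along the boundary and $d$ is the distance to it. On a half-plane we measure $s$ from a mark. Let $\phi(s)$ be the piecewise linear map that sends the zeros and marks of $X_\ell$ to those of $X_{\ell'}$ and is the identity beyond the marks. The maps
\[
(s,d)\mapsto\big(s+\max(1-d,0)(\phi(s)-s),\,d\big)\quad\text{and}\quad (s,d)\mapsto(\phi(s),d),
\]
on the half-planes and on the cylinder respectively, fit together to a quasiconformal map $f:X_\ell\to X_{\ell'}$. It preserves the Stokes complex, is the identity on $Y$, and has dilatation tending to $1$.

In the coordinates $\la$, the map $f$ fixes $0$, is conformal on a fixed neighbourhood of $\infty$, and satisfies $f(\la)\sim\la$ there. We know that $f/f(1)$ tends to the identity. Comparing derivatives at $\infty$ gives $f(1)\to1$, so $f$ tends to the identity as well. Hence the zeros and the finite lines converge, and so does $(\alpha,\beta)$.
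\end{proof}

\subsection{Periods}
From now on we describe points of $\C^2$ by
\[
p=(\alpha,\eta),\qquad \eta=\nu\alpha-\beta,
\]
and we keep the names $\cS$ and $\Phi$ in these coordinates. Put $\Pi(u)=u(u+1-\nu)(u-2\nu)$. Near a point of $R$, formula \eqref{eq:S} defines a holomorphic map $\cS$ with values in $\C^2$.

\begin{lem}\label{lem:periods}
For $p$ near a point of $R$, the differential $d\cS$ is invertible, and the equation
\begin{equation}\label{eq:weier}
\ddot Z^2=4(\alpha\dot Z-\eta)^2-4\Pi(\dot Z)
\end{equation}
has an odd meromorphic solution $Z(t)=1/t+O(t)$. Its poles form a lattice $\{\tau_\br:\br\in\Z^2\}$, it satisfies $Z(t+\tau_\br)=Z(t)+\kappa_\br$ with constants $\kappa_\br$, and
\begin{equation}\label{eq:legendre}
d\cS(\tau_\br,\kappa_\br)=2\pi\br .
\end{equation}
\end{lem}

\begin{proof}
With $A=\la^2+\alpha\la-\nu/2$, the elliptic curve reads $y^2=A^2-(1-\nu)\la^2+\eta\la$. Put $u=2(y-A)$ and $dt=d\la/(2y)$. In terms of $u$ the curve becomes
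\[
B(\la,u):=(u+1-\nu)\la^2+(\alpha u-\eta)\la+\tfrac14u(u-2\nu)=0 .
\]
Since $B_u=y$, we have $\dot\la=2B_u$, and hence $\dot u=-2B_\la$. On the curve, $B_\la^2$ equals the discriminant of $B$ with respect to $\la$. Therefore
\[
\dot u^2=4(\alpha u-\eta)^2-4\Pi(u).
\]
The only pole of $u$ is a double pole, at the point at infinity where $y\sim-\la^2$. Taking this point as $t=0$, we get $u=-\wp(t)+\text{const}$. Let $Z$ be the odd primitive of $u$. It solves \eqref{eq:weier}, and each cycle $\gamma$ gives a relation $Z(t+\tau)=Z(t)+\kappa$ with $\tau=\oint_\gamma dt$ and $\kappa=\oint_\gamma u\,dt$.

At fixed $\la$ we have $\partial_\eta\omega=dt$ and $\partial_\alpha\omega=A\,d\la/y=d\la-u\,dt$. Denoting by $(\tau^j,\kappa^j)$ the pair attached to $\gamma_j$, we obtain
\[
d\cS_j=-i(\tau^j\,d\eta-\kappa^j\,d\alpha),\qquad j=1,2 .
\]
Integrating $Z$ around a period parallelogram gives Legendre's relation $\tau^1\kappa^2-\tau^2\kappa^1=\pm2\pi i$. So $d\cS$ sends $(\tau^2,\kappa^2)$ to $(\pm2\pi,0)$ and $(\tau^1,\kappa^1)$ to $(0,\mp2\pi)$. It is therefore invertible, and it maps the lattice of all pairs $(\tau,\kappa)$ onto $2\pi\Z^2$. This defines the labelling by $\br$.
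\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
By the continuity in Proposition \ref{pro:glue}, $\Phi$ agrees locally with the restriction to $\R^2$ of the holomorphic inverse of \eqref{eq:S}. So it is real analytic. The other assertions are contained in Proposition \ref{pro:glue}.
\end{proof}

Fix $\sigma\in(0,1)$. The holomorphic extension of $\Phi$ is locally biholomorphic, and it is injective on the compact set $\sigma Q$. It therefore maps a small convex neighbourhood of $\sigma Q$ in $\C^2$ biholomorphically onto an open set $U$. On $U$ we have $\cS=\Phi^{-1}$, and Lemma \ref{lem:periods} holds. Let $\alpha(x)$ be the first component of $\Phi(x)$. By \eqref{eq:legendre},
\begin{equation}\label{eq:dalpha}
2\pi\,d\alpha(\br)=\tau_\br .
\end{equation}
As the $\tau_\br$ form a lattice, $d\alpha:\R^2\to\C$ is invertible at each point of $\sigma Q$.

\section{From One Root to the Next}\label{sec:step}

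\subsection{The Rescaled Equation}
We attach to each root $a$ of $H_{m,n}$ its \emph{datum}
\[
\big(E^{-\frac12}a,\;E^{-\frac32}c(a)\big)\in\C^2 ,
\]
with $c(a)$ as in \eqref{eq:laurent}. Let $\e=1/E$. For any $p=(\alpha,\eta)$, equation \eqref{eq:sigma} says that the function
\begin{equation}\label{eq:rescale}
\zeta(t)=E^{-\frac12}h\big(E^{\frac12}\alpha+E^{-\frac12}t\big)-E\eta
\end{equation}
solves
\begin{equation}\label{eq:main}
\ddot\zeta^2=4G^2-4\Pi(\dot\zeta),\qquad G=(\alpha+\e t)\dot\zeta-(\eta+\e\zeta).
\end{equation}
The roots of $H_{m,n}$ correspond to the poles of \eqref{eq:rescale}, and
\begin{equation}\label{eq:datum}
\text{a pole at $t_*$ with constant term $c_*$ gives the datum } p+\e(t_*,c_*).
\end{equation}
If $p$ is itself a datum, then $\zeta=1/t+O(t)$.

We now study \eqref{eq:main} for all small complex $\e$. At $\e=0$ it is \eqref{eq:weier}. It can be written as a regular system in two ways. Away from poles, every solution with $\ddot\zeta\not\equiv0$ satisfies
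\begin{equation}\label{eq:third}
\dddot\zeta=4(\alpha+\e t)G-2\Pi'(\dot\zeta).
\end{equation}
Conversely, a solution of \eqref{eq:third} satisfies \eqref{eq:main} everywhere if it does so at one point.

Near a simple pole $t_*$ with residue $1$, define $w\sim t-t_*$ and $g$ by $\dot\zeta=-w^{-2}$ and $\zeta=w^{-1}+g$. Then \eqref{eq:main} becomes
\begin{equation}\label{eq:pole}
\dot w=\sqrt{1+w^2F},\qquad \dot g=\frac{F}{1+\sqrt{1+w^2F}},
\end{equation}
where
\[
F=\big(\alpha+\e(t+w)+(\eta+\e g)w^2\big)^2+3\nu-1-2\nu(1-\nu)w^2 .
\]
The system \eqref{eq:pole} is holomorphic near $w=0$. A solution with $w(t_*)=0$ has $w=t-t_*+O((t-t_*)^3)$, so it gives a pole of $\zeta$ with residue $1$ and constant term $g(t_*)$.

Taking $w(0)=g(0)=0$, we see that \eqref{eq:main} has exactly one solution of the form
\[
\zeta(t;p,\e)=1/t+O(t),
\]
and that it depends holomorphically on $(p,\e,\nu)$. By uniqueness, $\zeta(t;p,0)=Z(t)$ for $p\in U$. For the same reason, $\zeta(t;p,1/E)$ is the function \eqref{eq:rescale} whenever $p$ is a datum.

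\begin{lem}\label{lem:persist}
Let $\zeta_\mu$ be a family of local solutions of \eqref{eq:main} which, together with $(p,\e,\nu)$, depends holomorphically on a parameter $\mu$. Assume that $\zeta_{\mu_0}$ is meromorphic in $\C$ and has poles, all simple with residue $1$. Let $D$ be a disc containing the base point, with no pole of $\zeta_{\mu_0}$ on its boundary.

Then, for $\mu$ near $\mu_0$, $\zeta_\mu$ is meromorphic in $D$. It has exactly one pole near each pole of $\zeta_{\mu_0}$ in $D$, and no others. These poles are simple with residue $1$, and their positions and constant terms are holomorphic in $\mu$.
\end{lem}

\begin{proof}
Near each point of the plane, $\zeta_{\mu_0}$ comes from a holomorphic solution of \eqref{eq:third} or of \eqref{eq:pole}. In passing from one system to the other, we take the branches of the square roots that are close to those at $\mu_0$. Solutions of regular systems depend holomorphically on initial values and parameters. So the family, as a meromorphic germ in $(t,\mu)$, continues along every path in $\C\times\{\mu_0\}$. By the monodromy theorem it is meromorphic near $\overline D\times\{\mu_0\}$. Its poles are the zeros of the functions $w$. There $\dot w=1$, and the implicit function theorem applies.
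\end{proof}

\subsection{The Step}
Fix $\br\in\Z^2$ and a compact set $L\subset U$. By Lemma \ref{lem:persist}, for $p$ near $L$ and small $\e$, the function $\zeta(t;p,\e)$ has a unique pole $t_*$ near $\tau_\br(p)$. Let $c_*$ be its constant term, and define
\[
T^\br_\e(p)=p+\e(t_*,c_*).
\]
This map is holomorphic in $(p,\e)$, and $T^0_\e$ is the identity. From \eqref{eq:datum} and Lemma \ref{lem:persist}, applied on a finite cover of $L$, we get two properties for $\e=1/E$ with $E$ large.
\begin{itemize}
\item[(A)] If $p\in L$ is a datum, so is $T^\br_\e(p)$.
\item[(B)] Fix $\rho>0$. If $p\in L$ and $p'$ are data with $|\alpha'-\alpha|\le\rho\e$, then $p'=T^\br_\e(p)$ for some $\br$ in a finite set depending only on $L$ and $\rho$.
\end{itemize}
The next proposition is the heart of the proof.

\begin{pro}\label{pro:step}
Uniformly for $p\in L$,
\[
\cS\big(T^\br_\e(p)\big)=\cS(p)+2\pi\e\,\br+O(\e^3).
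\]
\end{pro}

\begin{proof}
Write $T_\e=T_\e^\br$. At $\e=0$ we have $(t_*,c_*)=(\tau_\br,\kappa_\br)$. So \eqref{eq:legendre} gives
\begin{equation}\label{eq:remainder}
\cS(T_\e p)-\cS(p)=2\pi\e\,\br+\e^2N(p,\e)
\end{equation}
with $N$ holomorphic. We must show that $N(p,0)=0$.

Consider the reflected function
\[
\tilde\zeta(t)=c_*-\zeta(t_*-t;p,\e)=1/t+O(t).
\]
Put $T_\e p=(\alpha',\eta')$. Then $\dot{\tilde\zeta}(t)=\dot\zeta(t_*-t)$, and
\[
\alpha'-\e t=\alpha+\e(t_*-t),\qquad \eta'-\e\tilde\zeta(t)=\eta+\e\zeta(t_*-t).
\]
Hence $\tilde\zeta$ solves \eqref{eq:main} with parameters $(T_\e p,-\e)$, that is, $\tilde\zeta(t)=\zeta(t;T_\e p,-\e)$. The pole of $\zeta$ at $0$ becomes a pole of $\tilde\zeta$ at $t_*$ with constant term $c_*$. Therefore
\[
T_{-\e}(T_\e p)=T_\e p-\e(t_*,c_*)=p .
\]
Adding \eqref{eq:remainder} at $(p,\e)$ and at $(T_\e p,-\e)$, we get $N(p,\e)+N(T_\e p,-\e)=0$. Now let $\e\to0$.
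\end{proof}

\subsection{The First Root}
\begin{lem}\label{lem:first}
Let $\br\in\{0,1\}^2$ be congruent to $(m-1,n-1)$ modulo $2$. For large $E$ there is a datum $p\in U$ with $\cS(p)=\pi\e\,\br+O(\e^2)$.
\end{lem}

\begin{proof}
The roots are simple, so parity shows that $H_{m,n}(0)=0$ if and only if $mn$ is odd. In that case $c(0)=0$, and $p=0$ is the required datum.

Let $mn$ be even. Then $h$ is odd and regular at $0$, and \eqref{eq:sigma} gives $h'(0)\in\{-2m,2n,0\}$. By \eqref{eq:toda}, the first value occurs exactly when $m$ is even and $n$ is odd, and the second exactly when $m$ is odd and $n$ is even. So the function \eqref{eq:rescale} with $p=0$ has the initial values
\begin{equation}\label{eq:initial}
\zeta(0)=\ddot\zeta(0)=0,\qquad
\dot\zeta(0)=\begin{cases}\nu-1&\text{if }\br=(1,0),\\ 0&\text{if }\br=(1,1),\\ 2\nu&\text{if }\br=(0,1).\end{cases}
\end{equation}

At $p=0$, equations \eqref{eq:sym} and \eqref{eq:dalpha} show that $\tau_{(1,0)}$ is real and $\tau_{(0,1)}$ is imaginary. For such a lattice,
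\[
\wp(\tau_{(1,0)}/2)>\wp(\tau_{(1,1)}/2)>\wp(\tau_{(0,1)}/2).
\]
The values of $\dot Z=-\wp+\text{const}$ at these half-periods are the roots $\nu-1<0<2\nu$ of $\Pi$. Hence $\dot Z(\tau_\br/2)$ is the value in \eqref{eq:initial}. Also $\ddot Z(\tau_\br/2)=0$, and $Z(\tau_\br/2)=\kappa_\br/2$ because $Z$ is odd.

Now solve \eqref{eq:third} with $p=0$ and initial values \eqref{eq:initial}, for all small $\e$. This family satisfies \eqref{eq:main}. At $\e=0$ it equals $Z(t+\tau_\br/2)-\kappa_\br/2$, which has a pole at $\tau_\br/2$ with constant term $\kappa_\br/2$. By Lemma \ref{lem:persist} and \eqref{eq:datum}, there is a datum $\frac\e2(\tau_\br,\kappa_\br)+O(\e^2)$. The lemma follows from $\cS(0)=0$ and \eqref{eq:legendre}.
\end{proof}

\section{Bulk Asymptotics}\label{sec:bulk}

\begin{proof}[Proof of Theorems \ref{thm:beta} and \ref{thm:main}]
Let $L\subset U$ be the image under $\Phi$ of the closed $\delta$-neighbourhood of $\sigma Q$ in $\C^2$, for a small fixed $\delta>0$.

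\emph{Existence.} Any $(j,k)\in I_m^\sigma\times I_n^\sigma$ can be reached from the index $\br$ of Lemma \ref{lem:first} by at most $E$ steps $(\pm2,0)$ or $(0,\pm2)$ within $I_m^\sigma\times I_n^\sigma$. Start from the datum of that lemma and apply the corresponding maps $T_\e^{(\pm1,0)}$ and $T_\e^{(0,\pm1)}$.

As long as we stay in $L$, each step produces a datum, by (A). After $s\le E$ steps, Proposition \ref{pro:step} shows that its image under $\cS$ differs from $\pi\e$ times the current index by at most
\[
C_0\e^2+sC_1\e^3\le(C_0+C_1)\e^2 ,
\]
with $C_0,C_1$ independent of $E$. For large $E$ this is less than $\delta$, so by induction we never leave $L$. We obtain data $p_{j,k}\in L$ with
\begin{equation}\label{eq:final}
\cS(p_{j,k})=\pi\e(j,k)+O(\e^2).
\end{equation}
They are distinct, so they belong to distinct roots. Since $\Phi$ is Lipschitz, there is a constant $C_\sigma$ such that $p_{j,k}$, in the coordinates $(\alpha,\beta)$, is at distance less than $C_\sigma\e^2$ from $(\alpha_{j,k},\beta_{j,k})$.

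\emph{There are no other roots.} Let $p'=(\alpha',\eta')$ be a datum with $|\alpha'-\alpha(x)|\le C_\sigma\e^2$ for some $x\in Q^\sigma$. Choose $(j,k)\in I_m^\sigma\times I_n^\sigma$ with $|x-\pi\e(j,k)|\le2\pi\e$. By (B), $p'=T^\br_\e(p_{j,k})$ with $\br$ bounded. So
\[
\cS(p')=x'+O(\e^2),\qquad\text{where } x'=\pi\e(j',k'),\quad (j',k')=(j,k)+2\br .
\]
Thus $x'-x=O(\e)$ and $\alpha(x')-\alpha(x)=O(\e^2)$. Since $d\alpha$ is invertible on $\R^2$, it follows that $x'-x=O(\e^2)$.

Both $x'$ and the vertices of $Q^\sigma$ lie in $\pi\e\Z^2$. Hence $x'\in Q^\sigma$ for large $E$, that is, $(j',k')\in I_m^\sigma\times I_n^\sigma$. By \eqref{eq:final}, $p'-p_{j',k'}=O(\e^2)$. Applying (B) once more gives $p'=T_\e^{\br'}(p_{j',k'})$ with $\br'$ bounded, and Proposition \ref{pro:step} forces $\br'=0$. So $p'=p_{j',k'}$. If $x$ is itself a grid point, then $x'=x$, which gives uniqueness in each disc.

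Multiplying $\alpha$ by $E^{1/2}$, we obtain Theorem \ref{thm:main}. By Theorem \ref{thm:imp}, the rescaled solutions of the inverse monodromy problem are exactly the data, written in the coordinates $(\alpha,\beta)=(\alpha,\nu\alpha-\eta)$. This gives Theorem \ref{thm:beta}.
\end{proof}

\begin{rem}\label{rem:uniform}
The constant $C_\sigma$ and the threshold for $E$ can be chosen uniformly for $\nu$ in a compact interval $J\subset(0,1)$. Indeed, Proposition \ref{pro:glue} gives continuity in $(x,\nu)$, while \eqref{eq:S}, \eqref{eq:main} and \eqref{eq:initial} are holomorphic in $\nu$. All constants come from compactness. So the proof applies as written, with $\nu$ carried along as a third coordinate and $\sigma Q$ replaced by $\{(x,\nu):\nu\in J,\ x\in\sigma Q\}$.
\end{rem}

\begin{rem}
The proof also shows, for the rational $\nu$ under consideration, that $x\mapsto\alpha(x)$ is a diffeomorphism of $Q^\circ$ onto its image. It is a local diffeomorphism by \eqref{eq:dalpha}. If $\alpha(x)=\alpha(x')$, choose data within $O(\e)$ of $\Phi(x)$ and of $\Phi(x')$. By (B) they are within $O(\e)$ of each other, so $x=x'$.
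\end{rem}

\appendix
\section{The Inverse Monodromy Problem}
We prove Theorem \ref{thm:imp}. Put $v(\la)=\la^ne^{-(\la+a)^2}$ and $\psi=(\la v)^{1/2}f$. Equation \eqref{eq:osc} becomes
\[
Mf:=v^{-1}(\la vf')'+\big(2(m-1)\la+b-(n+1)a\big)f=0,
\]
with exponents $0$ and $-n$ at the origin. Let $\mathcal P$ be the space of polynomials of degree less than $m$, and let $\mathcal N\subset\mathcal P$ be the kernel of the bilinear form $\int_\R f_1f_2\,v\,d\la$. The operator $M$ preserves $\mathcal P$ and is symmetric for this form, so it preserves $\mathcal N$.

A polynomial $f$ lies in $\mathcal N$ exactly when $\varphi(z)=(z-a)^nf(z-a)$ is a linear combination of $H_m,\dots,H_{m+n-1}$. Hence $\mathcal N\ne0$ if and only if $H_{m,n}(a)=0$.

\subsection*{The value of $b$}
Suppose that $0\ne f\in\mathcal N$ and $Mf=0$. Write $W=H_{m,n}$. Let $D_1$ and $D_2$ be the determinants obtained from $W$ by using the derivatives of orders $(0,\dots,n-2,n+1)$ and $(0,\dots,n-3,n-1,n)$, with $D_2=0$ if $n=1$. Then $W''=D_1+D_2$. Applying $H_k^{(l+2)}=2zH_k^{(l+1)}-2(k-l)H_k^{(l)}$ to each row in turn and summing, we get
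\[
D_1-D_2=2zW'-2mnW .
\]
So $c(a)=D_1(a)/W'(a)-a$. We may take $\varphi$ as one of the columns. Since $W'(a)\neq0$, expansion along this column and the equation $Mf=0$ at $\la=0$ give
\[
\frac{D_1(a)}{W'(a)}=\frac{\varphi^{(n+1)}(a)}{\varphi^{(n)}(a)}=(n+1)\frac{f'(0)}{f(0)}=(n+1)a-b .
\]
Thus $b=na-c(a)$.

\subsection*{A root gives a solution}
If $H_{m,n}(a)=0$, then $M$ has an eigenvector $f\in\mathcal N$. Changing $b$, we may assume that $Mf=0$, and then $b=na-c(a)$. The corresponding $\psi$ vanishes at $0^+$ and at $+\infty$.

The Cauchy transforms $C_\pm(\la)=\int_\R f(x)v(x)(x-\la)^{-1}dx$, defined for $\pm\Im\la>0$, extend to entire functions with $C_+-C_-=2\pi ifv$. A direct computation gives
\[
v(\la)\,M_\la\frac1{v(\la)(x-\la)}-M_x\frac1{x-\la}=-2m .
\]
Since $Mf=0$ and $\int_\R fv=0$, both functions $C_\pm/v$ solve the equation. They are independent. Otherwise $C_\pm$ would both be multiples of $fv$, and hence zero, because $C_\pm\to0$ at $\pm i\infty$ while $fv$ is unbounded there. So all solutions are single-valued, and the monodromy of \eqref{eq:osc} is scalar.

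\subsection*{A solution gives a root}
If the monodromy is scalar, then $vf$ is entire for every solution $f$. We use the standard description of solutions at infinity \cite{fedoryuk}. Each of the four half-axes carries a recessive solution, unique up to a factor, whose asymptotics hold on all rays at an angle less than $3\pi/4$ from it. These asymptotics are $f\sim\la^{m-1}$ for the real half-axes and $vf\sim\la^{-m-1}$ for the imaginary ones.

Let $f_\pm$ be the solutions with $vf_\pm\sim\la^{-m-1}$ in the closed upper and lower half-planes, and put $f=f_+-f_-$. By Liouville's theorem $f\neq0$. As $vf=o(\la^{-m-1})$ at $\pm\infty$, the solution $f$ is recessive on both real half-axes. Hence $f=O(\la^{m-1})$ in all directions. The boundary condition makes $f$ regular at $0$, so $f\in\mathcal P$.

Finally, for $f_1\in\mathcal P$ the entire functions $f_1vf_\pm$ are $O(\la^{-2})$ in a half-plane, so their integrals over $\R$ vanish. Thus $f\in\mathcal N$, which gives $H_{m,n}(a)=0$ and $b=na-c(a)$. \qed

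\begin{thebibliography}{99}

\bibitem{bertola} M. Bertola, Boutroux curves with external field: equilibrium measures without a minimization problem, arXiv:0705.3062.

\bibitem{BCG} M. Bertola, E. Chavez-Heredia and T. Grava, Exactly solvable anharmonic oscillator, degenerate orthogonal polynomials and Painlev\'e II, arXiv:2203.16889.

\bibitem{BMo} M. Bertola and M. Y. Mo, Commuting difference operators, spinor bundles and the asymptotics of orthogonal polynomials with respect to varying complex weights, arXiv:math-ph/0605043.

\bibitem{boutroux} P. Boutroux, Recherches sur les transcendantes de M. Painlev\'e et l'\'etude asymptotique des \'equations diff\'erentielles du second ordre, Ann. Sci. \'Ecole Norm. Sup. 30 (1913).

\bibitem{buckingham} R. Buckingham, Large-degree asymptotics of rational Painlev\'e-IV functions associated to generalized Hermite polynomials, arXiv:1706.09005.

\bibitem{BM} R. Buckingham and P. D. Miller, Large-degree asymptotics of rational Painlev\'e-IV solutions by the isomonodromy method, arXiv:2008.00600.

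\bibitem{clarkson} P. A. Clarkson, The fourth Painlev\'e equation and associated special polynomials, J. Math. Phys. 44 (2003).

\bibitem{CJ} P. A. Clarkson and K. Jordaan, The relationship between semi-classical Laguerre polynomials and the fourth Painlev\'e equation, Constr. Approx. 39 (2014), arXiv:1301.4134.

\bibitem{CCH} O. Costin, R. D. Costin and M. Huang, A direct method to find Stokes multipliers in closed form for P1 and more general integrable systems, arXiv:1205.0775.

\bibitem{DJ} J. J. Duistermaat and N. Joshi, Okamoto's space for the first Painlev\'e equation in Boutroux coordinates, arXiv:1010.5563.

\bibitem{fedoryuk} M. V. Fedoryuk, \emph{Asymptotic Analysis: Linear Ordinary Differential Equations}, Springer, 1993.

\bibitem{FW} P. J. Forrester and N. S. Witte, Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PIV, PII and the GUE, Comm. Math. Phys. 219 (2001).

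\bibitem{GR} D. Guzzetti and D. Rachenkov, Generalized Hermite polynomials and spectral degeneracies of a singular sextic oscillator, arXiv:2606.30357.

\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.

\bibitem{JK} N. Joshi and M. D. Kruskal, An asymptotic approach to the connection problem for the first and the second Painlev\'e equations, Phys. Lett. A 130 (1988).

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

\bibitem{MR18} D. Masoero and P. Roffelsen, Poles of Painlev\'e IV rationals and their distribution, SIGMA 14 (2018), 002.

\bibitem{MR} D. Masoero and P. Roffelsen, Roots of generalised Hermite polynomials when both parameters are large, arXiv:1907.08552.

\bibitem{NY} M. Noumi and Y. Yamada, Symmetries in the fourth Painlev\'e equation and Okamoto polynomials, Nagoya Math. J. 153 (1999).

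\bibitem{okamoto} K. Okamoto, Studies on the Painlev\'e equations III. Second and fourth Painlev\'e equations, Math. Ann. 275 (1986).

\bibitem{strebel} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
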